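\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dl}{d^{\mathsf L}}
\newcommand{\dt}{d^{\mathsf T}}
\newcommand{\dv}{d^{\mathsf V}}
\newcommand{\dvt}{\widetilde d^{\,\mathsf V}}
\newcommand{\V}{\mathscr V}
\newcommand{\Vt}{\widetilde{\mathscr V}}
\newcommand{\Q}{\mathscr Q}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\un}{\mathbf 1}

\title{Limits and exact codings of vernation trees}
\author{Claude}
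\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vernation trees are geodesic spaces made of loops and branches. Khanfir coded them by c\`adl\`ag excursions without negative jumps and proved limit theorems for these codings under several assumptions. We first describe, with no assumption, all the possible limits of the vernation trees coded by a convergent sequence of excursions. This yields a necessary and sufficient condition for the convergence of the coded distances, and it identifies the continuity points of the coding. We then prove Khanfir's conjecture that every compact vernation tree is a shuffled vernation tree coded by an excursion. The shuffle and the root can be prescribed, and so can a measure with full support when the shuffle is regular. We also determine the range of the unshuffled coding. Finally, we obtain an invariance principle for the looptrees of random plane trees with uniformly ordered siblings, which needs no control on the height.
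\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivations}

Looptrees are metric spaces assembled from circles that touch one another in a tree-like pattern. Curien \& Kortchemski~\cite{CK14} constructed the stable ones from excursions of spectrally positive stable processes, and they identified them as scaling limits of the looptrees of heavy-tailed Galton--Watson trees. These spaces have since been met in percolation on random triangulations~\cite{CK15} and in the study of planar maps with large faces~\cite{Mar,KM}. A long chain of small loops looks like a segment, so a limit of looptrees may contain branches as well as loops~\cite{CHK,KR}. Spaces with both features were constructed independently by Khanfir~\cite{Kh}, Marzouk~\cite{Mar} and Blanc-Renaudie~\cite{BR}. Khanfir named them \emph{vernation trees} and developed their deterministic theory.

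That theory leaves three questions open. First, if excursions $f_n$ converge to $f$, the coded vernation trees are known to converge when $f$ grows only by jumps or when the $f_n$ have a bounded number of jumps \cite[Theorem 1.4]{Kh}. In other cases, one has to modify the coding by a \emph{shuffle} and to assume that $f$ avoids the discontinuities of that shuffle \cite[Theorem 1.6]{Kh}. What happens in general? Second, every compact vernation tree is a \emph{limit} of coded ones \cite[Theorem 1.8]{Kh}. Is it itself coded, as conjectured at the end of \cite[Section 5]{Kh} for the shuffled coding? Third, the invariance principle \cite[Theorem 6.11]{Kh} for discrete looptrees requires the height of the underlying trees to be negligible. Beyond that regime, the results of Curien, Haas \& Kortchemski~\cite{CHK}, Kortchemski \& Richier~\cite{KR}, Marzouk~\cite{Mar} and Kortchemski \& Marzouk~\cite{KM} concern Galton--Watson trees, trees with prescribed degrees, or \L ukasiewicz walks with exchangeable increments. How does the height contribute in general? The present work addresses these three questions.

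\subsection{Spaces coded by excursions}

We use the framework of~\cite{Kh}. An \emph{excursion} is a c\`adl\`ag function $f:[-1,1]\to[0,\infty)$ that vanishes on $[-1,0)\cup\{1\}$ and whose jumps $\Delta_r=f(r)-f(r-)$ are nonnegative. Convergence of excursions refers to the Skorokhod topology on $[-1,1]$, and $\|\cdot\|$ is the supremum norm. For any bounded function $g$ and $s\le t$, we write $d_g(s,t)=d_g(t,s)=g(s)+g(t)-2\inf_{[s,t]}g$. Given an excursion $f$, set
\[
x_r^t=x_r^t(f)=\un_{\{r\le t\}}\max\Big(\inf_{[r,t]}f-f(r-),0\Big),\qquad \delta_r(x,y)=\min(|x-y|,\Delta_r-|x-y|).
\]
The looptree, tree and vernation-tree pseudo-distances coded by $f$ are
\[
\dl_f(s,t)=\sum_r\delta_r(x_r^s,x_r^t),\qquad \dt_f(s,t)=d_f(s,t)-\sum_r|x_r^s-x_r^t|,\qquad \dv_f=\dt_f+2\dl_f .
\]
For a pseudo-distance $D$, we denote by $\Q(D)$ the quotient of $[0,1]$ by $\{D=0\}$, rooted at the class of $1$ and equipped with the image of the Lebesgue measure. We write $\mathscr L_f=\Q(\dl_f)$, $\mathscr T_f=\Q(\dt_f)$ and $\V_f=\Q(\dv_f)$. Such spaces are compared in the Gromov--Hausdorff (GH) or in the pointed Gromov--Hausdorff--Prokhorov (GHP) topology. Let $Jf(t)=\sum_rx_r^t$. Then $f-Jf$ is a continuous excursion and $\dt_f=d_{f-Jf}$ \cite[Theorem 1.3]{Kh}. One says that $f$ is \emph{pure jump growth} (PJG) when $Jf=f$.

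Let $(\C,\delta)$ be the circle of length $1$. A \emph{shuffle} is a Borel family $\Phi=(\phi_\Delta)_{\Delta>0}$ of surjections from $[0,1]$ to $\C$, left-continuous with right limits, such that $\sup_{0<x\le1}|\frac2x\delta(\phi_\Delta(0),\phi_\Delta(x))-1|$ is bounded for $\Delta$ in bounded sets and tends to $0$ with $\Delta$. Replacing $\delta_r(x,y)$ with $\Delta_r\,\delta(\phi_{\Delta_r}(x/\Delta_r),\phi_{\Delta_r}(y/\Delta_r))$ in $\dv_f$ defines $\dvt_f$ and the \emph{shuffled vernation tree} $\Vt_f=\Q(\dvt_f)$.

\subsection{Limits of the codings}

Our first result needs neither a shuffle nor an assumption on the excursions. Let
\[
\mathcal A_f=\big\{h\text{ continuous excursion}\ :\ d_h\le 2\dt_f\big\}.
\]

\begin{theorem}\label{thm:limits}
Let $f_n\to f$ be excursions and set $h_n=\dv_{f_n}(\cdot,1)-2\dl_f(\cdot,1)$.
\begin{enumerate}
\item[$(i)$] We have $\|\dv_{f_n}-d_{h_n}-2\dl_f\|\to0$. The sequence $(h_n)$ is relatively compact for the uniform topology, and its limit points belong to $\mathcal A_f$.
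\item[$(ii)$] The sequence $(\dv_{f_n})$ converges uniformly if and only if $(\dv_{f_n}(t,1))$ converges for all $t$ in a dense subset of $[0,1]$. In that case, $h_n$ tends to some $h\in\mathcal A_f$ and $\V_{f_n}\to\Q(d_h+2\dl_f)$ for the pointed GHP topology.
\item[$(iii)$] Conversely, for any excursion $f$ and any $h\in\mathcal A_f$, there are PJG excursions $f_n\to f$ such that $\dv_{f_n}\to d_h+2\dl_f$ uniformly.
\end{enumerate}
The same statements hold with $2\dl_{f_n}$ and $\Q(2\dl_{f_n})$ in place of $\dv_{f_n}$ and $\V_{f_n}$.
\end{theorem}

Thus, the loops of $f$ always survive unchanged, while its branches can be stretched by any local factor between $0$ and $2$. The expected limit $\V_f$ corresponds to $h=f-Jf$, and it is obtained as soon as $\dv_{f_n}(t,1)\to\dv_f(t,1)$ on a dense set. The equivalence in $(ii)$ concerns pseudo-distances: distinct functions $h$ may give isometric spaces. Proving tightness and then identifying the distance from one point to the root is the strategy followed in~\cite{KR} for Galton--Watson trees. Theorem~\ref{thm:limits} shows that it always works. It also shows that the PJG assumption of \cite[Theorem 1.4]{Kh} is optimal.

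\begin{corollary}\label{cor:points}
For the GH or the pointed GHP topology, each of the maps $g\mapsto\mathscr L_g$, $g\mapsto\mathscr T_g$ and $g\mapsto\V_g$ is continuous at $f$ if and only if $f$ is PJG.
\end{corollary}

One could hope instead to remove the assumption of \cite[Theorem 1.6]{Kh} by choosing a better shuffle. This is impossible.

\begin{proposition}\label{prop:nogo}
For every shuffle, the map $g\mapsto\Vt_g$ has a discontinuity point for the GH topology.
\end{proposition}

\subsection{Exact coding of topological vernation trees}

A \emph{loop} of a metric space is a subset homeomorphic to the circle. A \emph{vernation tree} is a geodesic space in which two distinct loops share at most one point \cite[Definition 1.7]{Kh}. In a compact vernation tree, a loop $L$ is isometric to a circle of length $2\Delta_L$, where $\Delta_L$ is its diameter, and each point $x$ has a unique nearest point $\pi_L(x)$ in $L$. When the space has a root $\rho$ and $L$ is oriented, we let $\sigma_L(x)\in[0,\Delta_L)$ be half the length of the oriented arc from $\pi_L(\rho)$ to $\pi_L(x)$.

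\begin{definition}
A shuffle is \emph{regular} when, for all $\Delta>0$, we have $\phi_\Delta([0,1))=\C$ and the image under $\phi_\Delta$ of every non-trivial interval contains a non-trivial arc.
\end{definition}

The explicit shuffle of \cite[Section 1.3]{Kh} is regular: its maps are piecewise affine with slopes $\pm1$, and they take the value $\phi_\Delta(1)$ at a second point.

\begin{theorem}\label{thm:coding}
Let $(X,d,\rho)$ be a pointed compact vernation tree, and let $\mu$ be a Borel probability measure on $X$ with full support.
\begin{enumerate}
\item[$(i)$] For every shuffle, there is an excursion $f$ such that $\Vt_f$ is pointed-isometric to $(X,d,\rho)$.
\item[$(ii)$] If the shuffle is regular, then $f$ and the isometry can be chosen so that the measure of $\Vt_f$ is mapped to $\mu$.
\item[$(iii)$] There is an excursion $f$ such that $\V_f$ is pointed-isometric to $(X,d,\rho)$ if and only if the loops of $X$ can be oriented in such a way that
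\begin{equation}\label{orient}
\lim_{\eps\to0}\ \sup_{x\in X}\sum_{L:\,\Delta_L\le\eps}\sigma_L(x)=0 .
\end{equation}
In that case, the measure of $\V_f$ can also be taken equal to $\mu$.
\end{enumerate}
\end{theorem}

Point $(i)$ is Khanfir's conjecture. Each $\Vt_f$ is a compact vernation tree \cite[Theorem 5.15]{Kh}, and its measure has full support because the canonical projection is c\`adl\`ag. Hence, $(ii)$ gives the exact range of the coding for a regular shuffle. Some condition on the shuffle is needed there. Indeed, if $\phi_\Delta$ is constant on an interval, then any coding of the circle of length $2\Delta$ produces an atom. Point $(iii)$ turns the counterexample of \cite[Section 5.4]{Kh} into a criterion.

For real trees, coding theorems with a prescribed measure are due to Duquesne~\cite{Duq}, and Khanfir suggested adapting them together with the contour path of~\cite{BR}. We rather cut $X$ into chains of loops. This is a metric form of the cyclic chain approximation of Peano continua of Whyburn~\cite[Chapter IV]{Why}. We code each chain explicitly and we graft the codings onto one another.

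\subsection{Outline and probabilistic application}

Section~\ref{sec:tools} lists the facts from~\cite{Kh} that we use. Section~\ref{sec:limits} proves Theorem~\ref{thm:limits}, Corollary~\ref{cor:points} and Proposition~\ref{prop:nogo}. Section~\ref{sec:coding} proves Theorem~\ref{thm:coding}.

In Section~\ref{sec:proba}, we consider random plane trees whose siblings are ordered uniformly at random, and whose rescaled \L ukasiewicz walks converge to an excursion $X$. We show that the rescaled looptree distance is uniformly close to the sum of $\frac12\dv_X$ and of a rescaled tree distance, in which an edge leaving a vertex with $k$ children has length $\frac34+\frac1{4k}\un_{\{k\text{ odd}\}}$. Nothing is assumed about the height. It follows that, for such trees, the height assumption of \cite[Theorem 6.11]{Kh} is necessary as well as sufficient for the limit found there.

\section{Tools on codings by excursions}\label{sec:tools}

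Let $f$ be an excursion and $c=f-Jf$. For $s,t\in[0,1]$, write $s\preceq t$ when $s\le t$ and $f(s-)\le\inf_{[s,t]}f$. This is a partial order in which any $s,t$ have a most recent common ancestor $s\wedge t$, and $x_r^t>0$ implies $r\preceq t$. Statements (T1)--(T4) below come from~\cite{Kh}.

\smallskip
\noindent\textbf{(T1) Genealogy} \cite[Sections 2.1 and 2.2]{Kh}. Let $s\le t$ and $m=s\wedge t$. Then $\inf_{[m,t]}f=\inf_{[s,t]}f$ and $\dt_f(s,t)=\dt_f(m,s)+\dt_f(m,t)$. For $r<m$, we have $x_r^s=x_r^t=x_r^m$. For $r>m$, at most one of $x_r^s,x_r^t$ is positive. Moreover, whenever $m\preceq u$,
\begin{equation}\label{ancestor}
0\le c(u)-c(m)=\dt_f(m,u)=f(u)-\inf_{[m,u]}f-\sum_{r>m}x_r^u .
\end{equation}

\noindent\textbf{(T2) Small jumps} \cite[Proposition 3.5]{Kh}. As $\eps\to0$,
\[
\omega_f(\eps):=\sup_t\sum_{r:\,\Delta_r<\eps}x_r^t\longrightarrow0 .
\]

\noindent\textbf{(T3) Regularity} \cite[Propositions 2.7 and 2.10, Lemma 4.3]{Kh}. The pseudo-distances $\dl_f,\dt_f,\dv_f$ are continuous. The space $\Vt_f$ is compact and its canonical projection is c\`adl\`ag. For the pseudo-distances considered in this paper, the pointed GHP distance between $\Q(D)$ and $\Q(D')$ is at most $\|D-D'\|$.

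\smallskip
\noindent\textbf{(T4) Grafting} \cite[Proposition 2.13 and its proof]{Kh}. Let $g,k$ be excursions such that $k$ vanishes outside $[a,b)$, while $g$ is constant on $[a,b)$ and continuous at $a$. Then $x_r^t(g+k)=x_r^t(g)+x_r^t(k)$, and each of the pseudo-distances $\dl,\dt,\dv,\dvt$ coded by $g+k$ is the sum of those coded by $g$ and by $k$.

\smallskip
\noindent\textbf{(T5) Time change.} Let $k$ be an excursion and let $q$ be a continuous non-decreasing surjection from $[a,b]\subset[0,1]$ to $[0,1]$. Extended by $0$, the function $k\circ q$ is an excursion. A jump of $k$ at $r$ becomes a jump at $r'=\min q^{-1}(r)$, and $x_{r'}^t(k\circ q)=x_r^{q(t)}(k)$. Hence, on $[a,b]^2$, each pseudo-distance coded by $k\circ q$ is the one coded by $k$ composed with $(q,q)$. This is immediate from the definitions.

\section{Limit theorems}\label{sec:limits}

\subsection{Large loops and small loops}

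For an excursion $g$ and $\eps>0$, we set
\begin{align*}
B^\eps_g(s,t)&=\sum_{\Delta_r\ge\eps}\delta_r(x_r^s,x_r^t),\\
S_g^\eps(s,t)&=d_g(s,t)-\sum_{\Delta_r\ge\eps}|x_r^s-x_r^t|=\dt_g(s,t)+\sum_{\Delta_r<\eps}|x_r^s-x_r^t| .
\end{align*}

\begin{lemma}\label{lem:large}
If $f_n\to f$ and if $\eps$ is not the height of a jump of $f$, then
\[
\limsup_n\|B^\eps_{f_n}-\dl_f\|\le2\omega_f(\eps)\quad\text{ and }\quad\limsup_n\|S^\eps_{f_n}-\dt_f\|\le2\omega_f(\eps).
\]
\end{lemma}

\begin{proof}
Take increasing bijections $\lambda_n$ of $[-1,1]$ with $\|\lambda_n-\mathsf{id}\|+\|f_n\circ\lambda_n-f\|\to0$. For large $n$, the jumps of $f_n$ of height at least $\eps$ occur exactly at the times $\lambda_n(r)$, where $r$ ranges over the finite set of such jump times of $f$. Moreover, $|x_{\lambda_n(r)}^{\lambda_n(t)}(f_n)-x_r^t(f)|\le2\|f_n\circ\lambda_n-f\|$. Thus $B^\eps_{f_n}\circ(\lambda_n,\lambda_n)\to B^\eps_f$ and $S^\eps_{f_n}\circ(\lambda_n,\lambda_n)\to S^\eps_f$ uniformly. These limits are within $2\omega_f(\eps)$ of $\dl_f$ and $\dt_f$, which are uniformly continuous.
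\end{proof}

To treat both versions of Theorem~\ref{thm:limits} together, we fix $a\in\{0,1\}$ and we write $D_g=a\dt_g+2\dl_g$ and $E^\eps_g=D_g-2B^\eps_g$. Note that $0\le E_g^\eps\le2S_g^\eps$. The next lemma says that the branches and the small loops together almost form a real tree.

\begin{lemma}\label{lem:small}
Let $g$ be an excursion and $h=E^\eps_g(\cdot,1)$. Then $\|E^\eps_g-d_h\|\le3\eps$.
\end{lemma}

\begin{proof}
Negative times play the same role as the time $1$, so we may take $0\le s\le t\le1$. Let $m=s\wedge t$, and put $\delta_r'=2\delta_r\un_{\{\Delta_r<\eps\}}$, so that $\delta'_r\le\eps$. Every $u\in[s,t]$ satisfies $m\preceq u$. By (T1),
\[
h(u)=b+\delta'_m(0,x_m^u)+F(u),\qquad\text{where}\quad F(u)=a\dt_g(m,u)+\sum_{r>m}\delta'_r(0,x_r^u)
\]
and where $b$ does not depend on $u$. By \eqref{ancestor},
\[
0\le F(u)\le2\Big(g(u)-\inf_{[m,u]}g\Big)\le 2\Big(g(u)-\inf_{[s,t]}g\Big).
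\]
Hence $\inf_{[s,t]}F=0$ and $\inf_{[s,t]}h\in[b,b+\eps]$, so $|d_h(s,t)-F(s)-F(t)|\le2\eps$. Finally, (T1) gives $E^\eps_g(s,t)=F(s)+F(t)+\delta'_m(x_m^s,x_m^t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}

\begin{proof}[Proof of $(i)$ and $(ii)$]
Let $G_n=D_{f_n}-2\dl_f$, so that $h_n=G_n(\cdot,1)$. Let $\eps$ not be a jump height of $f$. Lemma~\ref{lem:large} gives $\limsup\|G_n-E^\eps_{f_n}\|\le4\omega_f(\eps)$. Since $\|d_h-d_{h'}\|\le4\|h-h'\|$ for all $h,h'$, Lemma~\ref{lem:small} yields
\[
\limsup_n\|G_n-d_{h_n}\|\le20\,\omega_f(\eps)+3\eps .
\]
Letting $\eps\to0$ proves the first claim. In the same way, Lemma~\ref{lem:large} and the inequalities $0\le E^\eps_{f_n}\le2S^\eps_{f_n}$ give $-o(1)\le G_n\le2\dt_f+o(1)$ uniformly. Therefore,
\[
|h_n(s)-h_n(t)|\le d_{h_n}(s,t)\le2\dt_f(s,t)+o(1)
\]
uniformly in $s,t$. Each $h_n$ is continuous and vanishes on $[-1,0)\cup\{1\}$, so the Arzel\`a--Ascoli theorem applies. Any limit point $h$ is nonnegative and satisfies $d_h\le2\dt_f$. This proves $(i)$. A relatively compact sequence of continuous functions converges uniformly if and only if it converges on a dense set, so $(ii)$ follows from $(i)$ and (T3).
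\end{proof}

\begin{proof}[Proof of $(iii)$]
Let $c=f-Jf$, so that $d_h\le2d_c$, and fix $\eta>0$. We replace the branches of $f$ with chains of small loops. For $k\ge0$, let $\mathcal I_k$ be the set of connected components of $\{c>k\eta\}$ on which $\sup c>(k+1)\eta$. By uniform continuity, $\bigcup_k\mathcal I_k$ is finite. If $I=(\alpha,\beta)\in\mathcal I_k$, then $d_c(\alpha,\beta)=0$ and so $d_h(\alpha,\beta)=0$. Setting $h_I=h(\alpha)$, we get
\begin{equation}\label{hI}
0\le h(t)-h_I\le d_h(\alpha,t)\le2(c(t)-k\eta)\qquad\text{for all }t\in[\alpha,\beta].
\end{equation}
We have $h_I=0$ when $k=0$, because $h\le2c$. When $k\ge1$, the interval $I$ lies in some $I^-\in\mathcal I_{k-1}$, and \eqref{hI} shows that $\theta_I:=h_I-h_{I^-}$ belongs to $[0,2\eta]$.

Call \emph{bump} an excursion $y$ that vanishes before some time $r$, is positive at $r$, and is continuous and non-increasing on $[r,1]$. We write $[r,\bar r)=\{y>0\}$. A bump is PJG and $\dl_y(t,1)=\min(y(t),y(r)-y(t))$. For each jump time $r$ of $f$, the function $x_r:t\mapsto x_r^t(f)$ is a bump. Let $I=(\alpha,\beta)\in\mathcal I_k$. We make two observations.
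\begin{itemize}
\item If $r\in I$ then $[r,\bar r]\subset I$. Indeed, $c\ge c(r)$ on $[r,\bar r]$ by \eqref{ancestor}.
\item If $r\le\alpha$ then $x_r$ is constant on $[\alpha,\beta]$. Otherwise, let $t\in I$ be the first time at which $x_r$ hits a given level in $(x_r^\beta,x_r^\alpha)$. Then $r\preceq t$ and $f(t-)=\inf_{[r,t]}f$. As $x_t^t=\Delta_t$, \eqref{ancestor} gives $c(t)=c(r)\le c(\alpha)$, a contradiction.
\end{itemize}
For $k\ge1$, choose $\alpha<\alpha_1<\alpha_2<\beta_1<\beta$ so that $(\alpha_2,\beta_1)$ contains $I\cap\{c\ge(k+1)\eta\}$ and all the intervals $[r,\bar r]$ with $r\in I$ and $\Delta_r\ge\eta$. Let $y_I$ be the bump that jumps to $\eta+\theta_I/2$ at $\alpha_1$, equals $\eta$ on $[\alpha_2,\beta_1]$, vanishes at $\beta$, and is affine in between. Note that $2\dl_{y_I}(t,1)=\theta_I$ on $[\alpha_2,\beta_1]$, and that $y_I$ and $2\dl_{y_I}$ are bounded by $2\eta$. Define
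\[
g=\sum_{\Delta_r\ge\eta}x_r+\sum_{k\ge1}\sum_{I\in\mathcal I_k}y_I .
\]
These bumps have distinct jump times. By (T1) and the two observations, each of them is constant on the interval $[r,\bar r)$ of any bump that jumps later. Applying (T4) in the order of the jump times shows that $g$ is PJG and that $\dv_g=2B^\eta_f+\sum_I2\dl_{y_I}$.

Fix $t$, and suppose that $t$ lies in $I_0\supset\dots\supset I_k$ with $I_j\in\mathcal I_j$, where $k\ge1$ is maximal. Then $k\eta<c(t)\le(k+2)\eta$. For $1\le j<k$, we have $y_{I_j}(t)=\eta$ and $2\dl_{y_{I_j}}(t,1)=\theta_{I_j}$, and these $\theta_{I_j}$ add up to $h_{I_{k-1}}$. With \eqref{hI}, we find
\[
\Big|\sum_Iy_I(t)-c(t)\Big|\le3\eta\quad\text{ and }\quad\Big|\sum_I2\dl_{y_I}(t,1)-h(t)\Big|\le6\eta .
\]
If there is no such $k$, then both sums vanish and $c(t)\le2\eta$, so these bounds still hold. Hence $\|g-f\|\le3\eta+\omega_f(\eta)$ and $\|\dv_g(\cdot,1)-2\dl_f(\cdot,1)-h\|\le6\eta+2\omega_f(\eta)$. We take $\eta=1/n$ and conclude by $(i)$. Since $\dv_g=2\dl_g$, this covers both versions of the theorem.
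\end{proof}

\subsection{Continuity points}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
Continuity at PJG excursions is \cite[Theorem 1.4]{Kh}. Suppose that $f$ is not PJG, so that $\dt_f\ne0$. Theorem~\ref{thm:limits}~$(iii)$ with $h=0$ gives $f_n\to f$ such that $\mathscr T_{f_n}$ is a point and $\V_{f_n}\to\Q(2\dl_f)$. With $h=2(f-Jf)$, it gives $f_n\to f$ such that $\mathscr L_{f_n}\to\Q(\dt_f+\dl_f)$. A surjective $1$-Lipschitz map from a compact metric space to itself is an isometry \cite[Theorem 1.6.15]{BBI}. The natural maps $\V_f\to\Q(2\dl_f)$ and $\Q(\dt_f+\dl_f)\to\mathscr L_f$ are surjective and $1$-Lipschitz but are not isometries. So, in each case, the two spaces are not isometric.
\end{proof}

By the definition of a shuffle, there is $\eps_0>0$ such that
\begin{equation}\label{eps0}
2\delta(\phi_\Delta(0),\phi_\Delta(x))\ge x/2\qquad\text{for all }\Delta\le\eps_0\text{ and }x\in[0,1].
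\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:nogo}]
Let $\Delta=\eps_0$ and $\phi=\phi_\Delta$. This map is continuous at $0$ and sends $(0,1]$ into the open arc $\C\setminus\{\phi(0)\}$. If it were continuous, then $\phi(x)$ would tend to one end of this arc as $x\to0$, and $\phi$ would stay away from the other end. This contradicts surjectivity, so $\phi(x_0+)\ne\phi(x_0)$ for some $x_0\in(0,1)$.

For $y\in[x_0,1)$, let $f^y$ be the excursion that interpolates linearly on $[0,1]$ between the values $\Delta$, $y\Delta$, $(y+1)\Delta$, $y\Delta$, $x_0\Delta$, $(x_0+1)\Delta$, $x_0\Delta$, $0$ at the times $0,\frac17,\dots,1$. The space $\Vt_{f^y}$ is a circle of length $2\Delta$ with two segments of length $\Delta$ attached at the positions $\phi(y)$ and $\phi(x_0)$. Its diameter is $2\Delta+2\Delta\,\delta(\phi(y),\phi(x_0))$. As $y\downarrow x_0$, we have $f^y\to f^{x_0}$, but the diameters do not tend to $2\Delta$.
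\end{proof}

\section{Coding of compact vernation trees}\label{sec:coding}

Throughout this section, $(X,d,\rho)$ is a pointed compact vernation tree and $\Phi$ is a shuffle.

\subsection{Projections and gates}

We recall the following from \cite[Propositions 5.5, 5.8 and 5.9]{Kh}. For each $\eps>0$, only finitely many loops have $\Delta_L\ge\eps$. Each fibre $\pi_L^{-1}(u)$ is closed with boundary $\{u\}$, and
\begin{equation}\label{proj}
d(x,y)=d(x,\pi_L(y))+d(\pi_L(y),y)\qquad\text{for all }x\in L,\ y\in X .
\end{equation}
The description of the fibres has two consequences. First, a geodesic between two points of $L$ stays in $L$, since it would otherwise visit a point of $L$ twice. Second,
\begin{equation}\label{const}
\pi_L\text{ is constant on every connected set that has at most one point in }L .
\end{equation}
Indeed, the trace of $\pi_L^{-1}(u)$ on a set that avoids $u$ is both open and closed in that set.

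Say that a non-empty, compact and arcwise connected set $Y\subset X$ is \emph{full} when it contains every loop that has two points in $Y$. By \eqref{const}, this means that $\pi_L$ is constant on $Y$ for every loop $L\not\subset Y$. So the union of two intersecting full sets is full.

\begin{lemma}\label{lem:gate}
Let $Y$ be full and let $U$ be a connected component of $X\setminus Y$. Then $U$ is open and its boundary is a single point $w\in Y$, which we call its \emph{gate}. Moreover,
\begin{equation}\label{gate}
d(x,y)=d(x,w)+d(w,y)\qquad\text{for all }x\in U\cup\{w\},\ y\notin U .
\end{equation}
\end{lemma}

\begin{proof}
Balls are arcwise connected, so $U$ is open and arcwise connected, and its boundary is a non-empty subset of $Y$. Suppose that it has two points. Start inside $U$ very close to each of them, and follow a geodesic towards it until $Y$ is first hit. We obtain two distinct points of $Y$ that are joined by a path whose other points are in $U$. The image of this path contains an arc with the same endpoints. Together with an arc of $Y$, it forms a loop that contradicts the fullness of $Y$. Thus the boundary is a single point $w$. Every path leaving $U$ visits $w$, which gives \eqref{gate}.
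\end{proof}

\subsection{Coding of a necklace}

Let $g:[0,\frac12]\to X$ be a constant-speed geodesic from $w$ to $z\ne w$. Let $\mathcal L$ be the set of loops that have at least two points on $g$. The \emph{necklace} of $g$ is $N=\mathrm{Im}\,g\cup\bigcup_{L\in\mathcal L}L$.

\begin{lemma}\label{lem:necklace}
The necklace $N$ is full. There are an excursion $k$, whose jump heights are the $\Delta_L$ for $L\in\mathcal L$, and a surjection $p:[0,1]\to N$ such that $p(1)=w$ and $d(p(s),p(t))=\dvt_k(s,t)$ for all $s,t\in[0,1]$.

Let $\mathcal R$ be the set of continuity times of $k$ in $[0,1]$. If $\Phi$ is regular, then we can also ensure that $p(\mathcal R)=N$ and that $p(J\cap\mathcal R)$ has non-empty interior in $N$ for every non-trivial interval $J\subset[0,1]$.
\end{lemma}

\begin{proof}
\emph{Geometry of $N$.} The set $N$ is arcwise connected. It is compact because only finitely many loops exceed any given diameter. For a loop $L'\notin\mathcal L$, the map $\pi_{L'}$ is constant on $\mathrm{Im}\,g$ and on each $L\in\mathcal L$, hence on $N$. So $N$ is full.

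For $L\in\mathcal L$, the set $g^{-1}(L)$ is a non-trivial interval $[\alpha_L,\beta_L]$. These intervals have disjoint interiors, which orders $\mathcal L$. By \eqref{const}, $\pi_L$ equals $g(\alpha_L)$ on $g([0,\alpha_L])$ and on the earlier loops, and it equals $g(\beta_L)$ on $g([\beta_L,\frac12])$ and on the later loops. Let $\lambda(g(u))$ be the length of the part of $g([0,u])$ that lies in no loop of $\mathcal L$, and extend $\lambda$ to $N$ so that it is constant on each loop. Then
\begin{equation}\label{neckdist}
d(x,y)=|\lambda(x)-\lambda(y)|+\sum_{L\in\mathcal L}d(\pi_L(x),\pi_L(y))\qquad\text{for all }x,y\in N .
\end{equation}
This is clear when $x,y$ are both on $g$ or both on the same loop. If $x\in L$ and $y\notin L$, then $\pi_L(y)$ is on $g$, and by \eqref{proj}, each side of \eqref{neckdist} is the sum of its values at $(x,\pi_L(y))$ and at $(\pi_L(y),y)$. Using this at most twice reduces us to the previous cases.

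\emph{The excursion.} Let $\gamma_L:[0,\Delta_L]\to L$ be the composition of $x\mapsto\phi_{\Delta_L}(x/\Delta_L)$ with a similarity from $\C$ onto $L$, chosen so that $\gamma_L(0)=g(\alpha_L)$. Pick $e_L\in(0,\Delta_L]$ with $\gamma_L(e_L)=g(\beta_L)$. By \eqref{eps0}, we have $e_L\le2d(g(\alpha_L),g(\beta_L))$ for all but finitely many $L$. Hence,
\begin{equation}\label{summable}
\sum_{L\in\mathcal L}e_L<\infty .
\end{equation}
Let $y_L$ be the bump that jumps to $\Delta_L$ at time $\alpha_L$, equals $e_L$ on $[\beta_L,1-\beta_L]$, vanishes at $1-\alpha_L$, and is affine in between. For $t\in[0,1]$, set
\[
\hat t=\min(t,1-t),\qquad c(t)=\lambda(g(\hat t)),\qquad k(t)=c(t)+\sum_{L\in\mathcal L}y_L(t).
\]
We have $y_L\le e_L$ outside $[\alpha_L,\beta_L)$, and these intervals are disjoint. So the series converges uniformly, and $k$ is an excursion whose jumps are the $\Delta_L$, at the times $\alpha_L$.

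Let $H_L=[\alpha_L,\beta_L)\cup(1-\beta_L,1-\alpha_L]$. The sets $H_L$ are disjoint. The bumps of the loops that precede $L$ are constant on $[\alpha_L,1-\alpha_L]$ and continuous at $\alpha_L$. Therefore, $k(t)-k(\alpha_L-)\ge y_L(t)$ on that interval, with equality on $H_L$. Taking running infima gives $x_{\alpha_L}^t(k)=y_L(t)$ for all $t$. In particular, $k-Jk=c$. Since $c$ is unimodal, $d_c(s,t)=|c(s)-c(t)|$, and so
\[
\dvt_k(s,t)=|c(s)-c(t)|+\sum_{L\in\mathcal L}d\big(\gamma_L(y_L(s)),\gamma_L(y_L(t))\big).
\]
Define $p(t)=\gamma_L(y_L(t))$ if $t\in H_L$, and $p(t)=g(\hat t)$ if $t$ is in no $H_L$. The above description of $\pi_L$ gives $\lambda(p(t))=c(t)$ and $\pi_L(p(t))=\gamma_L(y_L(t))$ for all $L$ and $t$. By \eqref{neckdist}, $d(p(s),p(t))=\dvt_k(s,t)$. We have $p(1)=w$ and $p(1-\beta_L)=g(\beta_L)=\gamma_L(e_L)$, and $y_L$ takes every value of $[0,\Delta_L]\setminus\{e_L\}$ on $H_L$. A point $g(u)$ that lies on no loop of $\mathcal L$ equals $p(1-u)$. Thus $p$ is surjective.

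\emph{The regular case.} Every point of $L$ now has a preimage under $\gamma_L$ in $[0,\Delta_L)$, and we take $e_L<\Delta_L$. The proof of surjectivity then uses no jump time, so $p(\mathcal R)=N$. If $J$ meets the interior of some $H_L$, where $y_L$ is strictly decreasing, then $p(J\cap\mathcal R)$ contains an arc of $L$. This is enough because $L\setminus\{g(\alpha_L),g(\beta_L)\}$ is open in $N$. Otherwise, $p(J\cap\mathcal R)$ contains a set $g((u,u'))$ that meets no loop of $\mathcal L$. This set is open in $N$, as the preimage of an open interval under the continuous map $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coding} $(i)$}\label{sec:i}

\emph{Decomposition of $X$.} Set $Y_0=N_0=\{\rho\}$, $U_0=X$ and $w_0=\rho$. Given a full set $Y_{n-1}\ne X$, let $z_n$ be a point at maximal distance $\eta_n$ from $Y_{n-1}$. Let $U_n$ be the component of $X\setminus Y_{n-1}$ that contains $z_n$, let $w_n$ be its gate, and let $N_n$ be the necklace of a geodesic from $w_n$ to $z_n$. The geodesic and its loops remain connected when $w_n$ is removed, so $N_n\subset U_n\cup\{w_n\}$. In particular, $N_n$ has diameter at most $2\eta_n$. The set $Y_n=Y_{n-1}\cup N_n$ is full. If $Y_n=X$ for some $n$, we stop and all the sums below are finite. Otherwise, $d(z_m,z_n)\ge\eta_m$ for $m>n$, so the non-increasing sequence $(\eta_n)$ tends to $0$ by compactness.

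Passing from $Y_{n-1}$ to $Y_n$ replaces the component $U_n$ with the components of $U_n\setminus N_n$, whose gates are in $N_n$. Each of these components is selected at some later step, since $\eta_m\to0$. We say that $m$ is a \emph{child} of $n$ when $U_m$ is a component of $U_n\setminus N_n$. Every $m\ge1$ has exactly one parent $n<m$, and $U_n$ is the disjoint union of $U_n\cap N_n$ and of the $U_m$ over the children $m$ of $n$.

\smallskip
\emph{Allocation of time.} We construct non-empty intervals $I_n=[a_n,b_n)$, excursions $k_n$ that vanish outside $I_n$, and surjections $p_n:[0,1]\to N_n$ equal to $w_n$ outside $I_n$, such that $d(p_n(s),p_n(t))=\dvt_{k_n}(s,t)$ and such that the following holds.
\begin{enumerate}
\item[(C)] The children $m$ of $n$ have disjoint intervals $I_m\subset I_n$. For each of them, $k_n$ is constant on $I_m$ and continuous at $a_m$, and $p_n=w_m$ on $I_m$.
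\end{enumerate}
Take $I_0=[0,1)$, $k_0=0$, $p_0=\rho$, and any disjoint intervals for the children of $0$. Suppose that $I_n$ is known, with $n\ge1$. Let $(k,p)$ be given by Lemma~\ref{lem:necklace} for $N_n$. Choose a time $t_m\in p^{-1}(w_m)$ for each child $m$. Choose a measure $\nu$ on $[0,1]$ with mass $b_n-a_n$, with full support, and with an atom at each $t_m$. Its quantile function $q:[a_n,b_n]\to[0,1]$ is a continuous non-decreasing surjection that maps the Lebesgue measure to $\nu$. Set $k_n=k\circ q$ and $p_n=p\circ q$ on $[a_n,b_n]$, and choose disjoint intervals $I_m$ in the interiors of the intervals $q^{-1}(t_m)$. By (T5), all the requirements are met.

\smallskip
\emph{Grafting.} Let $f_n=k_1+\dots+k_n$. Let $P_0=\rho$, and let $P_n$ be equal to $p_n$ on $I_n$ and to $P_{n-1}$ elsewhere. If $j$ is the parent of $n$, then the intervals $I_i$ with $j<i<n$ are disjoint from $I_n$. Recall also that an excursion is continuous wherever it vanishes. By (C) and induction, $P_{n-1}=w_n$ on $I_n$, and $f_{n-1}$ is constant on $I_n$ and continuous at $a_n$. So (T4) and \eqref{gate} give, by induction,
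\begin{equation}\label{Pn}
d(P_n(s),P_n(t))=\dvt_{f_n}(s,t)\qquad\text{for all }s,t\in[0,1].
\end{equation}
Moreover, $P_n$ maps onto $Y_n$. Indeed, its image contains $Y_n\setminus\{w_n\}$ by induction, and it is compact by \eqref{Pn} and (T3). Repeated use of \eqref{gate} shows that, for $m>n$ and $y\in Y_n$,
\begin{equation}\label{chain}
d(P_m(t),y)=\sum_{n<i\le m}d(p_i(t),w_i)+d(P_n(t),y).
\end{equation}
Taking $y$ nearest to $P_m(t)$ yields $\sum_{i>n}d(p_i(t),w_i)\le\eta_{n+1}$. Hence $P_n$ converges uniformly to some $P:[0,1]\to X$ with $P(1)=\rho$ and with dense image.

When $2\eta_i\le\eps_0$, all the jumps of $k_i$ are at most $\eps_0$, and \eqref{eps0} gives
\[
d(p_i(t),w_i)=\dvt_{k_i}(t,1)\ge k_i(t)-Jk_i(t)+\tfrac12Jk_i(t)\ge\tfrac12k_i(t).
\]
So $\sum_{i>n}k_i\le2\eta_{n+1}$ for large $n$, and in particular
\begin{equation}\label{tail}
\lim_{n\to\infty}\Big\|\sum_{i>n}k_i\Big\|=0 .
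\end{equation}
Thus $f_n$ converges uniformly to an excursion $f$. The $k_i$ have distinct jump times, and these are the jump times of $f$. If $r$ is a jump time of $k_i$, then (T4) gives $x_r^t(f_n)=x_r^t(k_i)$ for all $n\ge i$, so $x_r^t(f)=x_r^t(k_i)$. The sums over jumps in the definition of $\dvt_{f_n}$ therefore increase to those of $\dvt_f$, while $d_{f_n}\to d_f$. Passing to the limit in \eqref{Pn} gives $d(P(s),P(t))=\dvt_f(s,t)$. So $P$ induces a root-preserving isometry from $\Vt_f$ into $X$. Its image is compact and dense, so it is all of $X$.\qed

\subsection{Proof of Theorem~\ref{thm:coding} $(ii)$}\label{sec:ii}

We repeat the construction with more careful choices, which ensure that $\Leb(I_n)=\mu(U_n)$ for all $n$. These masses are positive because the $U_n$ are open. There is no difficulty for $0$ and its children. Let $n\ge1$ with $\Leb(I_n)=\mu(U_n)$, and let $(k,p)$ be given by the regular case of Lemma~\ref{lem:necklace}. The main point is to obtain a measure $\nu$ with full support.

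Let $(J_i)_{i\ge1}$ list the open subintervals of $[0,1]$ with rational endpoints. Choose non-empty sets $A_i\subset p(J_i\cap\mathcal R)\setminus\{w_n\}$ that are open in $N_n$. We claim that if $\mu(A_i)=0$, then infinitely many children of $n$ have their gate in $A_i$. Indeed, a small open ball centred in $A_i$ lies in $U_n$, meets $N_n$ only inside $A_i$, and has positive mass. So it meets $U_m$ for some child $m$, and then it contains $w_m$ by \eqref{gate}. The gates are thus dense in $A_i$, which has no isolated point.

We can therefore assign successively, to each $i$ with $\mu(A_i)=0$, a new child $m$ and a time $t_m\in J_i\cap\mathcal R$ with $p(t_m)=w_m$. For the remaining children, we take any $t_m\in\mathcal R\cap p^{-1}(w_m)$. The map $p$ is Borel by (T3). By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}, it has a universally measurable right inverse $s_i$ that maps $A_i$ into $J_i$. We set
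\[
\nu=\sum_{i\ge1}2^{-i}(s_i)_*\big(\mu|_{U_n\cap N_n}\big)+\sum_{m\text{ child of }n}\mu(U_m)\,\delta_{t_m},
\]
where $\delta_{t_m}$ is here a Dirac mass. This measure has mass $\mu(U_n)$ and charges every $J_i$. The intervals $q^{-1}(t_m)$ are long enough to hold disjoint intervals $I_m$ of lengths $\mu(U_m)$. Since $t_m\in\mathcal R$, the function $k_n$ is continuous at every point of $q^{-1}(t_m)$. So (C) holds, and the rest of Section~\ref{sec:i} is unchanged.

The image under $p_n$ of the Lebesgue measure on $I_n$ is $p_*\nu=\mu|_{U_n\cap N_n}+\sum_m\mu(U_m)\delta_{w_m}$. By induction, $(P_n)_*\Leb$ is the image of $\mu$ under the map that fixes $Y_n$ and sends each component of $X\setminus Y_n$ to its gate. That map moves points by at most $\eta_{n+1}$. Letting $n\to\infty$ gives $P_*\Leb=\mu$.\qed

\subsection{Proof of Theorem~\ref{thm:coding} $(iii)$}

Assume \eqref{orient}. We run Section~\ref{sec:ii} with $\phi_\Delta(x)=x$, which satisfies both regularity conditions and gives $\dvt=\dv$. We choose each $\gamma_L$ positively oriented. The bound \eqref{eps0} fails for these maps, but it was used only to prove \eqref{summable} and \eqref{tail}.

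Let $L$ be a loop of $N_i$. By \eqref{const}, $\pi_L(\rho)=g(\alpha_L)$. So $e_L=\sigma_L(z_i)$, and \eqref{orient} gives \eqref{summable}. Next, let $t\in I_i$ and $m\ge i$. By \eqref{chain}, $\pi_L(P_m(t))=\pi_L(p_i(t))=\gamma_L(y_L(q(t)))$. Hence $y_L(q(t))=\sigma_L(P_m(t))$ unless $q(t)=\alpha_L$. In this exceptional case, $t$ lies in the interval of no child of $i$. So, for a given $t$, at most one loop of $X$ is exceptional. Also, $c(q(t))\le d(p_i(t),w_i)$. Summing over $i$ gives
\[
\sum_{n<i\le m}k_i(t)\le\eta_{n+1}+2\eta_{n+1}+\sup_{x\in X}\sum_{\Delta_L\le2\eta_{n+1}}\sigma_L(x),
\]
and \eqref{tail} follows. Thus $(X,d,\rho,\mu)$ is coded by an excursion.

Conversely, let $X=\V_f$. For each jump time $r$, there are times $\tau(x)$, for $x\in[0,\Delta_r]$, such that $x_r^{\tau(x)}=x$ and $\dv_f(\tau(x),\tau(y))=2\delta_r(x,y)$ \cite[Section 2.4]{Kh}. They form a loop $L_r$ of diameter $\Delta_r$, which we orient by increasing $x$. All the other terms of $\dv_f$ vanish between these times, so $\dv_f(t,\tau(x))-2\delta_r(x_r^t,x)$ does not depend on $x$. Hence the class of $t$ projects on $L_r$ at the position $x_r^t$, and its value of $\sigma_{L_r}$ is at most $x_r^t$. There is no other loop. Indeed, by \eqref{const}, $\dl_f$ would vanish on it, so it would embed in the real tree $\mathscr T_f$. Now \eqref{orient} follows from (T2).\qed

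\section{Invariance principle for random discrete looptrees}\label{sec:proba}

\subsection{Statement}

Let $\tau$ be a finite plane tree with root $\varnothing$, height $|\tau|$, and vertices $u(0),\dots,u(\#\tau-1)$ in depth-first order. We write $k_u$ for the number of children of $u$, and $u\prec v$ when $u$ is a strict ancestor of $v$. We set $l_u(v)=l$ if $v$ is the $l$-th child of $u$ or descends from it, and $l_u(v)=0$ if $u\not\prec v$. The graph $\Loop(\tau)$ is obtained by arranging each vertex $u$ and its children, in their order, along a cycle of length $k_u+1$. It is rooted at $\varnothing$ and carries the uniform measure. Its graph distance is
\begin{equation}\label{dloop}
d_{\Loop}(v,w)=\sum_{u\in\tau}\mathrm{dist}\big(l_u(v)-l_u(w),(k_u+1)\mathbb Z\big).
\end{equation}
The \L ukasiewicz walk is given by $W_0=0$ and $W_{i+1}=W_i+k_{u(i)}-1$. We introduce the weighted height
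\[
K(v)=\sum_{u\prec v}\kappa(k_u),\qquad\text{where}\quad\kappa(k)=\frac34+\frac{\un_{\{k\text{ odd}\}}}{4k}.
\]
For any function $F$ on $\tau$, we write $d[F](v,w)=F(v)+F(w)-2F(v\wedge w)$.

We call a random plane tree \emph{fully exchangeable} when the probability that it equals a given tree depends only on the underlying unordered rooted tree. Equivalently, its law is unchanged when the children of the vertices are reordered by independent uniform permutations. This covers Galton--Watson trees under any conditioning that ignores the plane order, and uniform plane embeddings of arbitrary random rooted trees.

Let $(\tau_n)$ be random plane trees and let $a_n\to\infty$. For $0\le i<\#\tau_n$ and $i\le t\#\tau_n<i+1$, set
\[
v_n(t)=u(i)\quad\text{ and }\quad f_n(t)=a_n^{-1}\big(W_{i+1}+2+i-t\#\tau_n\big).
\]
Outside $[0,1)$, set $v_n=\varnothing$ and $f_n=0$. Then $f_n$ is an excursion that determines $\tau_n$. At the time $i/\#\tau_n$, it jumps by $k_{u(i)}/a_n$, or by $(k_\varnothing+1)/a_n$ if $i=0$. It decreases between these times, so it is PJG \cite[Lemma 3.1]{Kh}. Its Skorokhod distance to $\un_{[0,1]}(t)a_n^{-1}W_{\lfloor t\#\tau_n\rfloor}$ is $O(a_n^{-1/2})$: shift time by one step if $\#\tau_n\ge\sqrt{a_n}$, and note that both functions are small otherwise. So the convergence of $f_n$ is the usual assumption on the \L ukasiewicz walk. Finally, let
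\[
D_n(s,t)=\frac{d_{\Loop}(v_n(s),v_n(t))}{a_n},\qquad T_n(s,t)=\frac{d[K](v_n(s),v_n(t))}{a_n},\qquad K_n(t)=\frac{K(v_n(t))}{a_n}.
\]
Note that $\Q(D_n)=a_n^{-1}\cdot\Loop(\tau_n)$.

\begin{theorem}\label{thm:inv}
Let the $\tau_n$ be fully exchangeable, and suppose that $f_n$ converges almost surely to a random excursion $X$. Then
\[
\big\|D_n-T_n-\tfrac12\dv_X\big\|\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

\begin{corollary}\label{cor:inv}
Let the $\tau_n$ be fully exchangeable, and suppose that $f_n\to X$ in distribution. Convergences of spaces are meant in distribution for the pointed GHP topology.
\begin{enumerate}
\item[$(i)$] If $(f_n,K_n)\to(X,K_\infty)$ in distribution, where $K_\infty$ is continuous, then $a_n^{-1}\cdot\Loop(\tau_n)\to\Q(\frac12\dv_X+d_{K_\infty})$.
\item[$(ii)$] We have $a_n^{-1}\cdot\Loop(\tau_n)\to\frac12\cdot\V_X$ if and only if $|\tau_n|/a_n\to0$ in probability.
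\end{enumerate}
\end{corollary}

When all the numbers of children are even, $K$ is simply $\frac34$ times the generation. The parity correction is the one met in \cite{CHK,KR,Mar} through spinal decompositions. For a critical offspring law $\xi$ with variance $\sigma^2$, one has $\sum_{k\ge1}k\xi(k)\big(\frac{k-1}4+\kappa(k)\big)=\frac14(\sigma^2+4-\xi(2\mathbb Z_+))$, which is the constant of \cite[Theorem 2]{KR}. Those works also find the limit of the height contribution. That limit depends on the model, and we do not compute it here.

\begin{remark}
Exchangeability is defined more weakly in~\cite{Kh}, where the same permutation is applied at all the vertices with a given number of children. Theorem~\ref{thm:inv} is false under that definition. Take $a_n=n$ and a spine of $n$ vertices with three children each, whose other descendants are leaves. Let the spine always continue through the $j$-th child, where $j$ is uniform on $\{1,2,3\}$. On the event $\{j=3\}$, we have $X=0$, whereas $D_n-T_n$ tends to $1-\frac56$ between the two ends of the spine.
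\end{remark}

\subsection{A uniform law of large numbers}

Fix $\eps>0$. Call a vertex \emph{small} when the corresponding jump of $f_n$ is less than $\eps$, and \emph{large} otherwise. With sums over the small strict ancestors $u$ of $v$, we set
\[
A(v)=\sum\min\big(l_u(v),k_u+1-l_u(v)\big),\qquad R(v)=\sum\big(k_u-l_u(v)\big),\qquad K^\eps(v)=\sum\kappa(k_u),
\]
and $M^\eps_n=A-\frac12R-K^\eps$. To control this function at all vertices at once, we compare the tree with its mirror image, as Addario-Berry, Devroye \& Janson~\cite{ADJ} did to bound heights.

\begin{lemma}\label{lem:lln}
Under the assumptions of Theorem~\ref{thm:inv}, for all $\eta>0$,
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\mathbb P\big(\|M_n^\eps\|>3\eta a_n\big)=0 .
\]
\end{lemma}

\begin{proof}
We may build $\tau_n$ from a tree $\tau'$ with the same law, by applying independent uniform permutations at its vertices. Let $l$ be uniform on $\{1,\dots,k\}$. Since $\sum_{j=1}^k\min(j,k+1-j)=\lfloor(k+1)^2/4\rfloor$, the variable
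\[
\min(l,k+1-l)-\tfrac12(k-l)-\kappa(k)
\]
is centred. Its values lie in an interval of length $k-1$, so it is bounded by $k-1$ in absolute value. Let $\Sigma(v)=\sum_{u\prec v}(k_u-1)$, which depends only on $\tau'$. Given $\tau'$, the function $M=M_n^\eps$ has independent centred increments along each ancestral line. These increments are bounded by $\eps a_n$ and by those of $\Sigma$. In particular, the conditional variance of $M(v)$ is at most $\eps a_n\Sigma(v)$.

The value at $v$ of the \L ukasiewicz walk of $\tau'$ is $\sum_{u\prec v}(k_u-l_u(v))$, with ranks taken in $\tau'$. For the mirror image of $\tau'$, it is $\sum_{u\prec v}(l_u(v)-1)$. So $\Sigma$ is the sum of these two functions, and both walks have the law of the walk of $\tau_n$. Hence $\|\Sigma\|/a_n$ is tight. Let $\mathcal V$ be the set of vertices $w$ that have a descendant $v$ with $\Sigma(v)-\Sigma(w)\ge\eta a_n$. It is the union of the ancestral lines of its $m_n$ maximal elements. The subtrees of these elements occupy disjoint time intervals in each of the two explorations, and on each subtree, one of the two walks increases by at least $\eta a_n/2$. The number of disjoint such increases is bounded on compact subsets of the Skorokhod space. So $(m_n)$ is tight, and it does not depend on $\eps$.

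Let $v$ be a vertex outside $\mathcal V$, and let $w$ be the first vertex of its ancestral line that is outside $\mathcal V$. Then $|M(v)-M(w)|\le\Sigma(v)-\Sigma(w)<\eta a_n$, and $w$ is either the root or a child of an element of $\mathcal V$. Thus $\|M\|\le\max_{\mathcal V}|M|+(\eta+\eps)a_n$, with the convention $\max\emptyset=0$. For $\eps\le\eta$, Kolmogorov's maximal inequality along the $m_n$ lines gives
\[
\mathbb P\big(\|M\|>3\eta a_n\,\big|\,\tau'\big)\le\frac{\eps\,m_n\|\Sigma\|}{\eta^2a_n}.
\]
The lemma follows from the tightness of $m_n\|\Sigma\|/a_n$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:inv} and Corollary~\ref{cor:inv}}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Choose $\eps$ so that it is almost surely not a jump height of $X$, which excludes only countably many values. The number $b_n$ of large vertices is almost surely bounded in $n$. We write $\approx$ for an equality up to a universal constant times $\eps+(b_n+1)/a_n$, uniformly in $s,t$. Let $v=v_n(s)$ and $w=v_n(t)$.

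Identify each vertex $u(i)$ with the time $i/\#\tau_n$. From the definition of $f_n$, the quantity $a_nx_u^v(f_n)$ equals $k_u-l_u(v)$ if $u\prec v$, equals $k_u$ if $u=v$, and vanishes otherwise. One must add $1$ in the first two cases when $u=\varnothing$. For $s\in[0,1)$, we have $\sum_r|x_r^s-x_r^v|\le1/a_n$, because $f_n$ is PJG and decreases by at most $1/a_n$ between the times $v$ and $s$. For $s\notin[0,1)$, replacing $s$ with $v=\varnothing$ leaves $B^\eps_{f_n}$ unchanged and changes $S^\eps_{f_n}$ by at most $\eps$.

For a large vertex $u$, its term in \eqref{dloop} differs by at most $1$ from $a_n\delta_u(x_u^v,x_u^w)$. The terms of the small vertices add up to $d[A](v,w)$, except for the term of $v\wedge w$. Similarly, $a_n\sum_{u\text{ small}}|x_u^v-x_u^w|$ and $d[R](v,w)$ agree except for the terms of $v$, $w$ and $v\wedge w$. Since $\dt_{f_n}=0$ and $\kappa\le1$, we obtain
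\begin{gather*}
D_n(s,t)\approx B^\eps_{f_n}(s,t)+a_n^{-1}d[A](v,w),\\
S^\eps_{f_n}(s,t)\approx a_n^{-1}d[R](v,w),\qquad T_n(s,t)\approx a_n^{-1}d[K^\eps](v,w).
\end{gather*}
The map $F\mapsto d[F]$ is linear and $A=\frac12R+K^\eps+M^\eps_n$. Therefore,
\[
D_n(s,t)-T_n(s,t)\approx B^\eps_{f_n}(s,t)+\tfrac12S^\eps_{f_n}(s,t)+a_n^{-1}d[M_n^\eps](v,w).
\]
By Lemma~\ref{lem:large}, almost surely, $\limsup\|B^\eps_{f_n}+\frac12S^\eps_{f_n}-\frac12\dv_X\|\le3\omega_X(\eps)$. The last term is at most $4\|M^\eps_n\|/a_n$ in absolute value. We conclude with Lemma~\ref{lem:lln} and (T2) by letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
By Skorokhod's representation theorem, we may assume that the convergences of processes hold almost surely. The vertices visited between $v$ and $w$ in depth-first order all belong to the subtree of $v\wedge w$, and one of them is $v\wedge w$ or a child of it. Hence $\|T_n-d_{K_n}\|\le2/a_n$, and $(i)$ follows from Theorem~\ref{thm:inv} and (T3). Since $K$ is at most the generation, this also proves the ``if'' part of $(ii)$.

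Conversely, suppose that $a_n^{-1}\cdot\Loop(\tau_n)\to\frac12\cdot\V_X$. The mean distance to the root is continuous for the pointed GHP topology. Let $Z=\frac12\int_0^1\dv_X(t,1)\,dt$ and $Z_n=\int_0^1K_n(t)\,dt\ge0$. By Theorem~\ref{thm:inv}, $Z+Z_n\to Z$ in distribution. So $\mathbb E[e^{-Z}(1-e^{-Z_n})]\to0$, and $Z_n\to0$ in probability.

Fix $\eta>0$, and let $\zeta_n$ be the minimal mass of a closed ball of radius $\eta$ in $a_n^{-1}\cdot\Loop(\tau_n)$. The limit space is compact and its measure has full support, so $(1/\zeta_n)$ is tight. The generation is a $1$-Lipschitz function on $\Loop(\tau_n)$, and $\kappa\ge\frac34$. On the event $\{|\tau_n|\ge2\eta a_n\}$, the ball centred at a highest vertex therefore gives $Z_n\ge\frac34\eta\zeta_n$. The probability of this event must then tend to $0$.
\end{proof}

\end{document}
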